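\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\opH}{\operatorname{H}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title{On the detection of injectivity for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine group scheme of finite type over an algebraically closed field of characteristic $p>0$. Hardesty, Nakano and Sobaje determined when the Frobenius kernels fail to detect injectivity of $G$-modules, and asked whether the finite subgroup schemes detect it when $G$ is reductive. We show that they do so exactly when $G^0_{\red}$ is a torus. In every other case we construct a non-injective module that has an injective tensor square and is injective over every exact subgroup scheme containing no maximal connected unipotent subgroup of $G$. For smooth connected $G$ this class of subgroups is best possible. We also classify the smooth connected groups that have a proper mock injective module with finite-dimensional socle. They include all non-solvable groups, in every characteristic.
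\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix an algebraically closed field $k$ of characteristic $p>0$ and an affine group scheme $G$ of finite type over $k$, with Frobenius kernels $G_r$. A family of subgroup schemes \emph{detects injectivity} if every rational $G$-module that is injective over each member of the family is injective over $G$. For a finite group, the elementary abelian $p$-subgroups form such a family by Chouinard's theorem \cite{C}. One would like a comparably small family when $G$ has positive dimension.

The first candidates are the Frobenius kernels. A module that is injective over every $G_r$ is called \emph{mock injective}, and it is \emph{proper} if it is not injective over $G$. The mock injective modules are the ones invisible to Friedlander's support theory \cite{F1,F2}, and Friedlander found proper ones for non-reductive groups. For an algebraic group defined and split over $\mathbb F_p$, Hardesty, Nakano and Sobaje proved that proper mock injective modules exist if and only if $G^0$ is not a torus or $p$ divides $|G/G^0|$ \cite[Theorem 2.2.1]{HNS}. They also studied examples with finite-dimensional socle. These exist for unipotent groups (see also \cite{F2}) and for $SL_2$ in characteristic $2$, but not for Borel subgroups of reductive groups \cite[\S 3]{HNS}. Mock injective modules have since been studied through stable categories and growth conditions \cite{F3,F4}, and Johnston \cite{Jo} has proved a contramodule analogue of the existence theorem.

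The modules used in \cite[Theorem 2.2.1]{HNS} are induced from $G(\mathbb F_q)$, and their failure to be injective can be seen on that finite group. This led to the following question \cite[Question 2.4.1]{HNS}: if $G$ is reductive, do the finite subgroup schemes, taken together, detect injectivity? For non-reductive groups Friedlander's examples show that they do not. To our knowledge the reductive case has remained open. In this paper we answer the question in the negative, and for smooth connected $G$ we determine all families of exact subgroups that detect injectivity.

\subsection{}
Our main tool is the homology of the distribution algebra of a maximal connected unipotent subgroup $U$ of $G$. We show that it vanishes on equivariant modules over any affine $U$-variety without fixed points. The bar complex of $k[G]$ is therefore an acyclic, bounded above complex of injective $G$-modules, and its cycles are the modules we want. Non-contractible complexes of this kind were constructed by Positselski \cite{P} over symmetric coalgebras in infinitely many variables. Our complex is also modelled on the Brown--Comenetz dual of the sphere spectrum \cite{BC}, whose smash square is zero.

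Section 2 contains the main result, Theorem~\ref{thm:main}. Whenever $G^0_{\red}$ is not a torus, it gives a module of any prescribed injective dimension $1\le n\le\infty$ that is injective over every exact subgroup scheme containing no conjugate of $U$, even after extension of the base field. For smooth connected $G$, no non-injective module is injective over any other subgroup scheme (Theorem~\ref{thm:optimal}). In particular, a nontrivial semisimple group has a non-injective module that is injective over \emph{every} proper exact subgroup scheme. Our modules also have injective tensor squares, so no support theory with the tensor product property can detect injectivity.

In Section 3 we take $G$ smooth and connected and require the socle to be finite-dimensional. Theorem~\ref{thm:socle} shows that such a proper mock injective module exists unless $G$ is solvable and some cocharacter contracts its unipotent radical. When one exists, it can be chosen to have socle $k$ and to be injective over all finite subgroup schemes.

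\section{Conditions for Injectivity to be Detected on Subgroups}

\subsection{}
All modules are rational, and may be infinite-dimensional. We use the following standard facts (see \cite[I.3--I.5]{J}). The injective $G$-modules are the summands of direct sums of copies of $k[G]$. They are closed under direct sums and under tensoring with arbitrary modules. A module $M$ is injective if and only if $\opH^1(G,M\otimes V)=0$ for all finite-dimensional $V$. Injectivity is preserved and reflected by extension of the base field.

By a \emph{subgroup} we mean a closed subgroup scheme $H\le G_K$, where $K$ is an algebraically closed extension field of $k$. We say that $M$ is injective over $H$ if $M_K=K\otimes M$ is. The subgroup $H$ is \emph{exact} if $K[G]$ is injective over $H$. This holds if and only if $G_K/H$ is affine \cite{CPS,O}. Finite subgroups and reductive subgroups are exact.

Let $U$ be the unipotent radical of a Borel subgroup of $G^0_{\red}$. Thus $U=1$ if and only if $G^0_{\red}$ is a torus. Call $H$ \emph{large} if it contains $gU_Kg^{-1}$ for some $g\in G(K)$, and \emph{small} otherwise. If $U\neq1$, then every finite subgroup is small.

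\subsection{}
Let $D=\Dist(U)=\bigcup_r\Dist(U_r)$, with augmentation $\varepsilon$. For a $U$-module $N$, let $C_\bullet(N)$ be the bar complex. Its terms are $C_j(N)=D^{\otimes j}\otimes N$ for $j\ge0$, and
\begin{align*}
d(\delta_1\otimes\cdots\otimes\delta_j\otimes x)={}&\varepsilon(\delta_1)\,\delta_2\otimes\cdots\otimes\delta_j\otimes x\\
&+\sum_{i=1}^{j-1}(-1)^i\delta_1\otimes\cdots\otimes\delta_i\delta_{i+1}\otimes\cdots\otimes\delta_j\otimes x\\
&+(-1)^j\delta_1\otimes\cdots\otimes\delta_{j-1}\otimes\delta_jx.
\end{align*}
Denote its homology by
\[
h_j(N)=\operatorname{Tor}^D_j(k,N)=\varinjlim_r\opH_j(U_r,N),
\]
and put $h_j=0$ for $j<0$. The functors $h_j$ commute with direct sums and give long exact sequences, and $h_0(k)=k$.

In this subsection $A$ is a commutative $k$-algebra on which $U$ acts rationally by algebra automorphisms. An \emph{$(A,U)$-module} is a $U$-module $N$ with an $A$-module structure such that $A\otimes N\to N$ is $U$-equivariant. Write $N_+$ for the span of the elements $uy-y$ with $u\in U(k)$ and $y\in N$.

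\begin{lemma}\label{lem:separate}
Let $N$ be an $(A,U)$-module and let $x\in N$. There is a power $q$ of $p$ such that $(ua-a)^qx\in N_+$ for all $a\in A$ and $u\in U(k)$.
\end{lemma}

\begin{proof}
The variety $U$ is an affine space; choose coordinates on it. Write $ux=\sum_jg_j(u)x_j$, where the $g_j$ are distinct monomials, and let $q$ be a power of $p$ that exceeds every exponent in the $g_j$. Given $a\in A$, write $ua=\sum_if_i(u)a_i$ with distinct monomials $f_i$.

Let $\phi$ be a linear form on $N$ that vanishes on $N_+$. For all $u\in U(k)$,
\[
\phi(a^qx)=\phi\big((ua)^q(ux)\big)=\sum_{i,j}\phi(a_i^qx_j)\,f_i(u)^qg_j(u).
\]
The monomials $f_i^qg_j$ are distinct by the choice of $q$. Hence $\phi(a_i^qx_j)=0$ unless $f_i=g_j=1$. It follows that
\[
\phi\big((ua)^qx\big)=\sum_{i,j}\phi(a_i^qx_j)\,f_i(u)^qg_j(1)
\]
does not depend on $u$. So $\phi$ vanishes on $(ua)^qx-a^qx=(ua-a)^qx$. Since $\phi$ was arbitrary, this element lies in $N_+$.
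\end{proof}

An element of $A^U$ acts on $N$ as a $U$-endomorphism, and hence acts on each $h_j(N)$.

\begin{lemma}\label{lem:nilpotent}
Let $N$ be an $(A,U)$-module. Suppose that $c=ua-a$ lies in $A^U$, where $a\in A$ and $u\in U(k)$. Then $c$ acts locally nilpotently on every $h_j(N)$.
\end{lemma}

\begin{proof}
The group $U$ acts on $\Dist(U_r)$ by conjugation, and so acts diagonally on the bar complex of $U_r$. This makes each $\opH_j(U_r,N)$ a $U$-module, compatibly with the maps in the direct system.

The subgroup $U_r$ acts trivially on $\opH_j(U_r,N)$. Indeed, for finite-dimensional $N$ this module is dual to $\opH^j(U_r,N^*)$, where the statement is \cite[I.6.7]{J}, and the general case follows by taking direct limits. Thus every $U_r$ acts trivially on $h_j(N)$. As $U$ is connected, $U$ acts trivially on $h_j(N)$.

Now represent a class in $h_j(N)$ by an element $x$ of $N'=\opH_j(U_r,N)$. The set $A'=\{b^{p^r}\mid b\in A\}$ is a $U$-stable $k$-subalgebra of $A$ on which $U_r$ acts trivially. Therefore $A'$ acts on the bar complex of $U_r$ by chain maps, and $N'$ is an $(A',U)$-module. Applying Lemma~\ref{lem:separate} to $a^{p^r}\in A'$ gives $c^{p^rq}x\in N'_+$ for some $q$. By the previous paragraph, $N'_+$ maps to zero in $h_j(N)$.
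\end{proof}

\begin{prop}\label{prop:vanishing}
Suppose that $A$ is Noetherian and has no nonzero $U$-equivariant quotient algebra on which $U$ acts trivially. Then $h_j(N)=0$ for every $(A,U)$-module $N$ and every $j$.
\end{prop}

\begin{proof}
Suppose not. Choose a $U$-stable ideal $J$ that is maximal subject to some $(A/J,U)$-module $N$ having nonzero homology, and replace $A$ by $A/J$. Then $A\neq0$, so $U$ acts nontrivially on $A$.

Since $U$ is unipotent, $A/A^U$ has a nonzero fixed vector. Hence there are $a\in A$ and $u\in U(k)$ such that $c=ua-a$ is a nonzero element of $A^U$. The ideal $cA$ is nonzero and $U$-stable. The kernel and cokernel of $c\colon N\to N$ are $(A/cA,U)$-modules, so their homology vanishes by the maximality of $J$. The long exact sequences now show that $c$ acts bijectively on every $h_j(N)$. It also acts locally nilpotently, by Lemma~\ref{lem:nilpotent}. Thus $h_j(N)=0$ for all $j$, a contradiction.
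\end{proof}

\subsection{}
Assume in this subsection that $U\ne1$. For a subgroup $H\le G_K$ and an $H$-module $V$, recall that
\[
\ind_H^{G_K}V=(K[G]\otimes_KV)^H.
\]
Here $H$ acts on $K[G]$ by right translation, and $G_K$ acts on the invariants by left translation. We regard this module as a $U$-module over $k$.

\begin{prop}\label{prop:small}
If $H$ is a small exact subgroup, then $h_j(\ind_H^{G_K}V)=0$ for every $H$-module $V$ and every $j$.
\end{prop}

\begin{proof}
The algebra $A=K[G]^H$ is the coordinate ring of the affine variety $G_K/H$, so it is Noetherian, and $\ind_H^{G_K}V$ is an $(A,U)$-module. Suppose that $U$ acts trivially on a nonzero quotient of $A$. Any $K$-point of that quotient is a point $gH$ of $G_K/H$ fixed by $U_K$. Then $g^{-1}U_Kg\le H$, which is impossible because $H$ is small. So Proposition~\ref{prop:vanishing} applies.
\end{proof}

Let $U$ act on $k[G]$ by left translation, and put $E_\bullet=C_\bullet(k[G])$. Right translation commutes with the differential, so
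\[
\cdots\to E_2\to E_1\to E_0\to0,\qquad E_j=D^{\otimes j}\otimes k[G],
\]
is a complex of injective $G$-modules. It is exact, including at $E_0$, by Proposition~\ref{prop:small} for the trivial subgroup. Define
\[
M_n=\ker(E_n\to E_{n-1})\quad(1\le n<\infty),\qquad M_\infty=\bigoplus_{1\le n<\infty}M_n.
\]

\begin{prop}\label{prop:formula}
Let $H\le G_K$ be an exact subgroup, let $V$ be an $H$-module, and let $1\le n<\infty$. For all $i\ge1$,
\[
\opH^i\big(H,(M_n)_K\otimes_KV\big)\cong h_{n-i}(\ind_H^{G_K}V).
\]
In particular, $\opH^i(G,M_n\otimes V)\cong h_{n-i}(V)$ for every $G$-module $V$ and all $i\ge1$.
\end{prop}

\begin{proof}
The sequence
\begin{equation}\label{eq:resolution}
0\to M_n\to E_n\to E_{n-1}\to\cdots\to E_0\to0
\end{equation}
is an injective resolution of $M_n$. Because $H$ is exact, extending scalars and tensoring with $V$ gives an injective resolution over $H$. So for $i\ge1$ the group on the left is the homology in degree $n-i$ of the complex
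\[
\big((E_\bullet)_K\otimes_KV\big)^H=D^{\otimes\bullet}\otimes(K[G]\otimes_KV)^H=C_\bullet(\ind_H^{G_K}V).\qedhere
\]
\end{proof}

\subsection{}
We next dispose of the groups with $U=1$, and then prove the main theorem.

\begin{prop}\label{prop:torus}
If $T=G^0_{\red}$ is a torus, then the finite subgroup schemes of $G$ detect injectivity.
\end{prop}

\begin{proof}
Let $\pi=G(k)/T(k)$ and $\ell=|\pi|$. The class of $G(k)$ in $\opH^2(\pi,T(k))$ is killed by $\ell$, and $T(k)$ is divisible. So this class comes from the $\ell$-torsion subgroup of $T(k)$. Hence some finite subgroup $\Gamma\le G(k)$ maps onto $\pi$.

The coordinate ring of $\bar G=G/G_r$ consists of the $p^r$th powers in $k[G]$. Fix $r$ so large that this ring is reduced. Then $\bar G$ is smooth, its identity component $\bar T$ is a torus, and $\bar G/\bar T=\pi$.

Suppose that $M$ is injective over $G_r$ and over $G_r\rtimes\Gamma$. Let $V$ be a finite-dimensional $G$-module, and put $N=(M\otimes V)^{G_r}$. The Lyndon--Hochschild--Serre spectral sequence gives
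\[
\opH^1(G,M\otimes V)\cong\opH^1(\bar G,N)\cong\opH^1(\pi,N^{\bar T}).
\]
The last group embeds in $\opH^1(\Gamma,N^{\bar T})$ by inflation. Since $N^{\bar T}$ is a $\bar G$-summand of $N$, that group is a summand of
\[
\opH^1(\Gamma,N)\cong\opH^1(G_r\rtimes\Gamma,M\otimes V)=0.
\]
Thus $M$ is injective.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an affine group scheme of finite type over $k$. The following are equivalent.
\begin{itemize}
\item[(a)] $G^0_{\red}$ is not a torus.
\item[(b)] Some non-injective $G$-module is injective over every finite subgroup scheme of $G$.
\item[(c)] Some non-injective $G$-module $M$ has $M\otimes M$ injective.
\end{itemize}
When these conditions hold, the modules $M_n$, for $1\le n\le\infty$, have the following properties.
\begin{itemize}
\item[(i)] $M_n$ has injective dimension $n$.
\item[(ii)] $M_n$ is injective over every small exact subgroup $H\le G_K$, for every $K$.
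\item[(iii)] $M_m\otimes M_n$ is injective for all $1\le m\le\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). It is enough to prove (i)--(iii) for finite $m$ and $n$, since the remaining cases follow by taking direct sums.

The resolution \eqref{eq:resolution} has length $n$, and Proposition~\ref{prop:formula} gives $\opH^n(G,M_n)\cong h_0(k)=k$. This proves (i). Part (ii) follows from Propositions~\ref{prop:small} and~\ref{prop:formula}.

Since $h_j(k[G])=0$ for all $j$, the functors $h_j$ vanish on injective $G$-modules, and hence on modules of finite injective dimension. One such module is $M_m\otimes V$, for any $V$. Therefore
\[
\opH^1(G,M_n\otimes M_m\otimes V)\cong h_{n-1}(M_m\otimes V)=0.
\]
This proves (iii), and shows that (a) implies (c).

To see that (c) implies (b), we use two results on arbitrary modules for a finite group scheme \cite[\S\S4--5]{BIKP}. A module is injective if and only if its $\pi$-point support is empty, and the support of a tensor product is the intersection of the supports. So if $M\otimes M$ is injective over $G$, then $M$ is injective over every finite subgroup scheme. Finally, (b) implies (a) by Proposition~\ref{prop:torus}.
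\end{proof}

In particular, \cite[Question 2.4.1]{HNS} has a negative answer for every connected reductive group other than a torus, in every positive characteristic.

\subsection{}
For smooth connected groups, the class of subgroups in Theorem~\ref{thm:main}(ii) cannot be enlarged, whichever non-injective module one uses.

\begin{theorem}\label{thm:optimal}
Let $G$ be smooth, connected and not a torus, and let $1\le n\le\infty$. The following are equivalent for a subgroup $H\le G_K$.
\begin{itemize}
\item[(a)] $M_n$ is injective over $H$.
\item[(b)] Some non-injective $G$-module is injective over $H$.
\item[(c)] $H$ is exact and small.
\end{itemize}
Consequently, a family of exact subgroups detects injectivity if and only if one of its members is large.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, (c) implies (a) and (a) implies (b). Let $M$ be as in (b). After extending scalars we may assume that $K=k$. The module $M\otimes k[G]$ is injective over $H$, and it is a nonzero direct sum of copies of $k[G]$. So $H$ is exact.

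Suppose that $H$ is large. Then $G$ has a Borel subgroup $B=T\ltimes U'$ with $U'\le H$. Let $V$ be finite-dimensional, and consider an extension of $G$-modules
\[
0\to M\otimes V\to N\to k\to0.
\]
It splits over $H$, so $N^{U'}\to k$ is surjective. Taking $T$-invariants shows that $N^B\to k$ is surjective. Since $G/B$ is complete and connected, $N^B=N^G$, and the extension splits over $G$. Thus $M$ is injective, a contradiction. This proves (c).

The same argument shows that a large subgroup detects injectivity on its own. A family of small exact subgroups fails to detect it, because of $M_n$.
\end{proof}

\begin{cor}\label{cor:semisimple}
Let $G\neq1$ be connected and semisimple. Then $M_n$ is injective over every proper exact subgroup, and in particular over every proper reductive subgroup.
\end{cor}

\begin{proof}
Let $H$ be exact and large; we must show that $H=G_K$. We may assume that $K=k$ and $U\le H$. Let $B=T\ltimes U$ be the Borel subgroup containing $U$.

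Embed $G/H$ equivariantly as a closed subvariety of a finite-dimensional module $V$. The base point is a vector $v\in V^U$. The weights of $V^U$ are dominant for the positive system defined by $U$. As $G$ is semisimple, a strictly dominant cocharacter contracts $v$ to its component $v_0$ of weight zero. Then $v_0$ lies in $G/H$ and is fixed by $B$, hence by $G$. So $G/H$ is a point.
\end{proof}

\subsection{Support theories}
One might hope to repair the support theory of \cite{F1,F3} by adding new points to it. Theorem~\ref{thm:main} shows that this cannot be done while keeping the tensor product property.

\begin{cor}
Suppose that $G^0_{\red}$ is not a torus. Let $\sigma$ assign a set to each $G$-module, in such a way that injective modules receive the empty set and $\sigma(M\otimes N)=\sigma(M)\cap\sigma(N)$ for all $M$ and $N$. Then $\sigma(M_n)=\emptyset$ for all $1\le n\le\infty$. In particular, $\sigma$ detects neither injectivity nor finiteness of injective dimension.
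\end{cor}

\begin{proof}
We have $\sigma(M_n)=\sigma(M_n\otimes M_n)=\emptyset$ by Theorem~\ref{thm:main}(iii).
\end{proof}

\section{Mock Injective Modules With Small Socles}

\subsection{}
From now on $G$ is smooth and connected. Let $I$ be the injective hull of the trivial $G$-module, and let $1$ denote a fixed generator of its socle $k$.

Call $G$ \emph{contracted} if $G=T\ltimes U$ is solvable and some cocharacter of the torus $T$ has only positive weights on $\operatorname{Lie}U$. Tori and Borel subgroups of reductive groups are contracted. Nontrivial unipotent groups are not.

We use the form of the Frobenius twist that requires no $\mathbb F_p$-structure. If a module $V$ has basis $\{v_i\}$ and matrix coefficients $c_{ij}$, then $V^{(r)}$ has basis $\{v_i^{(r)}\}$ and matrix coefficients $c_{ij}^{p^r}$. The group $G_r$ acts trivially on $V^{(r)}$. For every $K$, the map
\[
V_K\to(V^{(r)})_K,\qquad v=\sum a_iv_i\ \mapsto\ v^{(r)}=\sum a_i^{p^r}v_i^{(r)},
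\]
is a semilinear $G(K)$-equivariant bijection. In particular, it matches the submodules and endomorphisms of $V$ with those of $V^{(r)}$. We write $1$ also for $1^{(r)}$.

\subsection{Endomorphisms of the injective hull}
Our modules will be kernels of suitably generic endomorphisms of $I$. For reductive $G$ and large $p$, the module $I$ is an infinite twisted tensor product of lifts of injective $G_1$-modules (cf.\ \cite[II.11]{J}). The next lemma is a weak substitute for that description, valid for all $G$ and $p$.

\begin{lemma}\label{lem:glue}
Let $W$ and $Y$ be nonzero finite-dimensional submodules of $I$. For all large $r$, the inclusion of $W=W\otimes1$ in $I$ extends to an embedding $W\otimes Y^{(r)}\hookrightarrow I$.
\end{lemma}

\begin{proof}
For large $r$, the algebras $\Dist(G_r)$ and $\Dist(G)$ have the same image in $\operatorname{End}_k(W)$. Then $W$ has the same submodules over $G_r$ as over $G$ \cite[I.7.15]{J}, so its $G_r$-socle is $k$. The $G_r$-socle of $W\otimes Y^{(r)}$ is therefore $1\otimes Y^{(r)}$. Every nonzero $G$-submodule meets this subspace, and hence contains $1\otimes1$.

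Since $I$ is injective, the inclusion of $W$ extends to a homomorphism $W\otimes Y^{(r)}\to I$. Its kernel does not contain $1\otimes1$, so it is zero.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose that $k$ is a composition factor of $I/k$. Then $I$ has a nonzero proper submodule that is injective over every finite subgroup $H\le G_K$, for every $K$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the set of endomorphisms of $I$ that kill $1$. The hypothesis and the injectivity of $I$ give $\mathfrak m\neq0$. Each $\theta\in\mathfrak m$ maps every term of the socle series of $I$ into the preceding term, so it is locally nilpotent. Hence every finite-dimensional submodule of $I$ lies in a $\theta$-stable one.

Let $m\geq 2$ be the least integer such that $\theta^m=0$ for all $\theta\in\mathfrak m$, and put $m=\infty$ if there is none. For $n\ge1$, set $j_n=m-1$ if $m$ is finite, and $j_n=n$ otherwise. Choose $\theta_n\in\mathfrak m$ with $\theta_n^{j_n}\neq0$. The image of $\theta_n^{j_n}$ contains the socle of $I$, so
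\[
\theta_n^{j_n}y_n=1
\]
for some $y_n\in I$. Let $Y_n$ be a finite-dimensional $\theta_n$-stable submodule containing $y_n$. Finally, write $I$ as the union of finite-dimensional submodules $k=I_1\subseteq I_2\subseteq\cdots$.

\smallskip
\emph{Step 1: the endomorphism.} We construct finite-dimensional submodules $W_n\supseteq I_n$ and endomorphisms $\psi_n$ of $W_n$, each extending the previous one. Start with $W_1=k$ and $\psi_1=0$.

Given $W_n$ and $\psi_n$, apply Lemma~\ref{lem:glue} twice to obtain integers $r,s\ge n$ and an embedding
\[
Z_n=W_n\otimes I_n^{(r)}\otimes Y_n^{(s)}\hookrightarrow I
\]
that is the identity on $W_n=W_n\otimes1\otimes1$. The endomorphism
\[
\psi_n\otimes\mathrm{id}\otimes\mathrm{id}+\mathrm{id}\otimes\mathrm{id}\otimes\theta_n^{(s)}
\]
of $Z_n$ restricts to $\psi_n$ on $W_n$. By injectivity it extends to an element of $\mathfrak m$. Let $W_{n+1}$ be a finite-dimensional submodule that contains $Z_n+I_{n+1}$ and is stable under this extension, and let $\psi_{n+1}$ be the restriction of the extension to $W_{n+1}$.

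Together the $\psi_n$ define an element $\psi\in\mathfrak m$. It is nonzero, because $\psi^{j_1}(1\otimes1\otimes y_1^{(s)})=1$ in $Z_1$. So $M=\ker\psi$ is a nonzero proper submodule of $I$.

\smallskip
\emph{Step 2: divisibility.} Let $H\le G_K$ be finite and let $V$ be a finite-dimensional $H$-module. Then $\psi$ acts on $N=(V\otimes_KI_K)^H$. We claim that
\begin{equation}\label{eq:divisible}
w\in N,\quad\psi w=0\quad\Longrightarrow\quad w\in\psi^{j_n}N\ \text{ for all large }n.
\end{equation}

Write $H=H^0\rtimes\Gamma$ with $\Gamma=H(K)$. Since $I_K$ is injective over the finite group $\Gamma$, there is $z\in I_K$ with $\sum_{\gamma\in\Gamma}\gamma z=1$. Take $n$ so large that
\[
w\in V\otimes_K(W_n)_K,\qquad z\in(I_n)_K,\qquad H^0\le(G_n)_K.
\]
Let $r$ and $s$ be the integers used to define $Z_n$, and put
\[
x=w\otimes\sum_{\gamma\in\Gamma}\gamma\big(z^{(r)}\otimes y_n^{(s)}\big)\in V\otimes_K(Z_n)_K.
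\]
The sum is fixed by $\Gamma$, and it is fixed by $H^0$ because $r,s\ge n$. So $x\in N$. Since $\psi w=0$,
\[
\psi^{j_n}x=w\otimes\sum_{\gamma\in\Gamma}\gamma\big(z^{(r)}\otimes1\big)=w\otimes1\otimes1=w.
\]
This proves \eqref{eq:divisible}.

\smallskip
\emph{Step 3: injectivity over $H$.} We show by induction on $i$ that if $x\in N$ and $\psi^ix=0$, where $0\le i<m$, then $x\in\psi N$. The case $i=0$ is trivial. For $i\geq1$, \eqref{eq:divisible} gives $\psi^{i-1}x=\psi^ix'$ for some $x'\in N$. Then $x-\psi x'$ is killed by $\psi^{i-1}$, and the inductive hypothesis applies.

Put $\psi'=\psi^{m-1}$ if $m$ is finite, and $\psi'=0$ otherwise. Then $\psi'\psi=0$, by the definition of $m$. The previous paragraph, together with the local nilpotence of $\psi$ when $m=\infty$, shows that
\[
N\xrightarrow{\ \psi\ }N\xrightarrow{\ \psi'\ }N
\]
is exact. Taking $H=1$ and $V=k$, we see that
\[
0\to M\to I\xrightarrow{\ \psi\ }I\xrightarrow{\ \psi'\ }I
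\]
is the beginning of an injective resolution of $M$. For arbitrary finite $H$ and finite-dimensional $V$, this resolution now gives $\opH^1(H,V\otimes_KM_K)=0$. So $M$ is injective over $H$.
\end{proof}

\subsection{The multiplicity of the trivial module}
It remains to decide when Proposition~\ref{prop:generic} applies.

First let $G=T\ltimes U$ be solvable. The simple $G$-modules are the characters of $T$, and $I=\ind_T^Gk=k[U]$, with $T$ acting by conjugation. The powers of the augmentation ideal of $k[U]$ are $T$-stable and have zero intersection, and the associated graded algebra is $S((\operatorname{Lie}U)^*)$. Therefore
\begin{equation}\label{eq:weights}
\dim k[U]_\lambda=\dim S\big((\operatorname{Lie}U)^*\big)_\lambda
\end{equation}
for every character $\lambda$ of $T$, where both sides may be infinite.

\begin{lemma}\label{lem:multiplicity}
If $G$ is not contracted, then $k$ is a composition factor of $I/k$.
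\end{lemma}

\begin{proof}
Suppose that $G$ is solvable. No cocharacter is positive on all the weights of $\operatorname{Lie}U$. By Gordan's theorem on linear inequalities, some nontrivial combination of these weights with non-negative integer coefficients is zero. So $\dim k[U]_0>1$ by \eqref{eq:weights}, as required.

Suppose that $G$ is not solvable. Then $\bar G=G/R_u(G)$ is reductive and not a torus. The injective hull of $k$ over $\bar G$ has $G$-socle $k$, so it embeds in $I$. We may therefore assume that $G$ is reductive.

The module $k$ is not injective, since otherwise $k\otimes M_1$ would be injective. So $\operatorname{Ext}^1_G(L(\lambda),k)\neq0$ for the simple module $L(\lambda)$ of some dominant highest weight $\lambda$. By \cite[II.2.12--II.2.14]{J}, we have $\lambda\neq0$, and $k$ is a composition factor of the induced module $H^0(\lambda)$. By \cite[II.4.18]{J}, $I$ has a good filtration in which each $H^0(\mu)$ occurs $[H^0(\mu):k]$ times. Both $H^0(0)=k$ and $H^0(\lambda)$ occur, so $k$ has multiplicity at least two in $I$.
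\end{proof}

\subsection{Contracted groups}
The next proposition extends \cite[Corollary 3.6.1]{HNS}, which treats Borel subgroups. The proof follows the multiplicity count given there.

\begin{prop}\label{prop:contracted}
If $G$ is contracted, then every mock injective $G$-module $M$ with finite-dimensional socle is injective.
\end{prop}

\begin{proof}
Let $S$ be the socle of $M$. Then $M$ embeds in its injective hull $Q=S\otimes k[U]$. By \eqref{eq:weights}, the weight spaces of $Q$ are finite-dimensional.

The module $M$ is injective over $G_r$, hence over $U_r$, and hence over $T\ltimes U_r$ because $T$ is linearly reductive. So $M$ contains a copy of $S\otimes k[U_r]$, the injective hull of $S$ over $T\ltimes U_r$. The kernels of the surjections $k[U]\to k[U_r]$ decrease with $r$ and have zero intersection. For a fixed $\lambda$ and large $r$ we therefore have
\[
\dim Q_\lambda=\dim(S\otimes k[U_r])_\lambda\le\dim M_\lambda.
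\]
Thus $M=Q$.
\end{proof}

\subsection{The classification}
Combining the preceding results gives the following.

\begin{theorem}\label{thm:socle}
Let $G$ be a smooth connected affine algebraic group over $k$. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ is not contracted.
\item[(b)] Some non-injective $G$-module with socle $k$ is injective over every finite subgroup $H\le G_K$, for every $K$.
\item[(c)] $G$ has a proper mock injective module with finite-dimensional socle.
\end{itemize}
In particular, these conditions hold for every connected reductive group other than a torus, for every $p$.
\end{theorem}

\begin{proof}
A nonzero proper submodule of $I$ has socle $k$, and it is not injective because $I$ is indecomposable. So (a) implies (b) by Lemma~\ref{lem:multiplicity} and Proposition~\ref{prop:generic}. Clearly (b) implies (c), and (c) implies (a) by Proposition~\ref{prop:contracted}.
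\end{proof}

\begin{remark}
In (b), the finite subgroups cannot in general be replaced by all small exact subgroups. Let $G$ be the additive group of Witt vectors $(a_0,a_1)$ of length two, and let $H=\{(0,a_1)\}$. Then $G$ is not contracted, and $H$ is small and exact. We show that a nonzero submodule $M\subseteq I=k[G]$ that is injective over $H$ must equal $k[G]$.

The $p$th power map of the commutative algebra $k[G]^*$ is the Frobenius map of the Cartier dual. It is therefore induced, semilinearly, by the Verschiebung $(a_0,a_1)\mapsto(0,a_0)$. Its image lies in $k[H]^*$, and its kernel consists of the linear forms that vanish on $k[a_0]=k[G]^H$.

Let $\delta\in k[G]^*$ vanish on $M$. As $G$ is commutative, $M$ is a subcoalgebra of $k[G]$, so $\delta$ acts as zero on $M$. Then so does $\delta^p\in k[H]^*$. But $M$ contains a copy of $k[H]$, on which $k[H]^*$ acts faithfully. Hence $\delta^p=0$, and $\delta$ vanishes on $k[G]^H$. It follows that $k[G]^H\subseteq M$. Thus $M$ is an $H$-summand of $k[G]$ that contains the $H$-socle, and $M=k[G]$.
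\end{remark}

This example is unipotent. For semisimple groups we do not know whether Corollary~\ref{cor:semisimple} and Theorem~\ref{thm:socle} can be realized by a single module.

\begin{quest}
Let $G\ne1$ be connected and semisimple. Is there a non-injective $G$-module with simple socle that is injective over every proper exact subgroup?
\end{quest}

\begin{thebibliography}{BIKP}

\bibitem[BIKP]{BIKP} D. Benson, S.B. Iyengar, H. Krause, J. Pevtsova, Stratification for module categories of finite group schemes, {\em J. Amer. Math. Soc.}, {\sf 31}, (2018), 265--302.

\bibitem[BC]{BC} E.H. Brown, M. Comenetz, Pontrjagin duality for generalized homology and cohomology theories, {\em Amer. J. Math.}, {\sf 98}, (1976), 1--27.

\bibitem[C]{C} L.G. Chouinard, Projectivity and relative projectivity over group rings, {\em J. Pure Appl. Algebra}, {\sf 7}, (1976), 287--302.

\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, Induced modules and affine quotients, {\em Math. Ann.}, {\sf 230}, (1977), 1--14.

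\bibitem[F1]{F1} E.M. Friedlander, Support varieties for rational representations, {\em Compos. Math.}, {\sf 151}, (2015), 765--792.

\bibitem[F2]{F2} E.M. Friedlander, Filtrations, 1-parameter subgroups, and rational injectivity, arXiv:1408.2918.

\bibitem[F3]{F3} E.M. Friedlander, Support varieties and stable categories for algebraic groups, {\em Compos. Math.}, {\sf 159}, (2023); arXiv:2112.10382.

\bibitem[F4]{F4} E.M. Friedlander, Infinite dimensional modules for linear algebraic groups, arXiv:2406.12261.

\bibitem[HNS]{HNS} W.D. Hardesty, D.K. Nakano, P. Sobaje, On the existence of mock injective modules for algebraic groups, {\em Bull. London Math. Soc.}, {\sf 49}, (2017), 806--817. Numbering follows arXiv:1604.03840.

\bibitem[J]{J} J.C. Jantzen, {\em Representations of Algebraic Groups}, 2nd ed., Mathematical Surveys and Monographs, 107, American Mathematical Society, 2003.

\bibitem[Jo]{Jo} D. Johnston, Contramodules for algebraic groups: the existence of mock projectives, arXiv:2404.16618.

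\bibitem[O]{O} U. Oberst, Affine Quotientenschemata nach affinen, algebraischen Gruppen und induzierte Darstellungen, {\em J. Algebra}, {\sf 44}, (1977), 503--538.

\bibitem[P]{P} L. Positselski, A bounded below, noncontractible, acyclic complex of projective modules, arXiv:2305.11119.

\end{thebibliography}
\end{document}
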